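\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}

\begin{document}

\title{A simple 4-od-like continuum without the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F15, 54F50, 54H25, 37B45}
\keywords{fixed point property, tree-like continuum, simple 4-od, fan, inverse limit space}

\begin{abstract}
We construct an inverse limit of simple $4$-ods which admits a map without fixed points. In particular, inverse limits of fans need not have the fixed point property. We deduce that one and the same continuum is $T$-like for every finite tree $T$ with at least four endpoints and admits a fixed-point-free homeomorphism. This leaves the simple triod as the only tree $T$ for which the fixed point problem for $T$-like continua is undecided.
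\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following part of the fixed point problem for tree-like continua:

{\bf Problem} (see \cite{Bing,Hag} for triods and \cite{Marsh} for fans){\bf .} Let $T$ be a finite tree, for instance a simple $n$-od. Does every $T$-like continuum have the fixed point property?

The problem asks how much branching is needed before a tree-like continuum can lose the fixed point property. We show that a single branch point of order four is enough. This gives a negative answer for every tree other than the arc and the simple triod.

A continuum is a nonempty compact connected metric space. It has the \emph{fixed point property} if each of its continuous self-maps fixes a point. It is \emph{$T$-like} if it can be mapped onto $T$ with arbitrarily small fibers, and \emph{tree-like} if the same holds with trees that may depend on the size of the fibers. A \emph{simple $n$-od}, or finite fan, is a union of $n$ arcs which have one endpoint in common and are otherwise disjoint.

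For the arc the answer is positive, by a theorem of Hamilton \cite{Ham}. Bellamy \cite{Bel} found the first tree-like continuum without the fixed point property. Oversteegen and Rogers \cite{OR1,OR2} gave examples in which the map is induced by a commutative diagram of maps between trees. Minc constructed examples with no periodic points \cite{Minc1} and hereditarily indecomposable ones \cite{Minc2}. Hern\'andez-Guti\'errez and Hoehn \cite{HH} simplified the diagrams so that the maps have uniformly bounded valence, but their trees still grow without bound. In the positive direction, Marsh \cite{Marsh} proved a fixed point theorem for inverse limits of fans under restrictions on the bonding maps. To our knowledge, the published literature does not decide the Problem for any tree other than the arc, nor whether all inverse limits of fans have the fixed point property.

One step of our method has a parallel in the work of Anu\v{s}i\'c \cite{An} on planar embeddings of chainable continua, developed further in \cite{AAH}. In \cite{An} a map is factored in one of two ways, according to the position of a given point, and the factors are recomposed in the opposite order. This removes a defect of the original map, a zigzag. We use a similar device to remove a fixed point.

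We take a map $\Phi$ of a simple triod with a single fixed point, lying on a leg that we call the stem. Doubling the stem gives a simple $4$-od $Q$, and $\Phi$ factors through $Q$ in two ways. On each half of $Q$ we use the recomposition that lands in the other half. The result has no fixed points, but it is two-valued near the branch point. The two values become equal under a bonding map which identifies the beginnings of the two stems. The picture near the branch point, where legs are permuted while the branch point is pushed outwards, goes back to Bellamy \cite{Bel}.

The difficulty is to repeat this step indefinitely without adding branch points. For this we isolate a structure, called a \emph{seed}, in Section~\ref{sec:seeds}. In Section~\ref{sec:triod} we define $\Phi$ and show that its recompositions carry a seed. In Section~\ref{sec:construction} we show that any seed supplies the next bonding map, and obtain the continuum in Theorem~\ref{thm:main}. Section~\ref{sec:general} treats homeomorphisms and general trees, see Corollary~\ref{cor:main}. We do not decide the case of the simple triod.

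\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and $I=[0,1]$. All maps are continuous and all trees are finite. An \emph{$\eps$-map} is a map whose fibers have diameter less than $\eps$. By compactness, if $p$ is an $\eps$-map between continua, then there is $\delta>0$ such that $q\circ p$ is an $\eps$-map for every $\delta$-map $q$.

For continua $Q_n$ and maps $g_n\colon Q_{n+1}\to Q_n$, $n\in\N$, the \emph{inverse limit}
$$\varprojlim(Q_n,g_n)=\{(\xi_1,\xi_2,\ldots): g_n(\xi_{n+1})=\xi_n \text{ for all } n\in\N\}\subset\prod_{n\in\N}Q_n$$
is a continuum. For every $\eps>0$, all but finitely many of its coordinate projections are $\eps$-maps. As in \cite{OR1,HH}, our map will come from a commutative diagram.

\begin{lemma}\label{lem:diagram}
Let $f_n,g_n\colon Q_{n+1}\to Q_n$ be maps such that $f_n\circ g_{n+1}=g_n\circ f_{n+1}$, and $f_n(x)\neq g_n(x)$ for all $x\in Q_{n+1}$ and $n\in\N$. Then
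$$F(\xi_1,\xi_2,\ldots)=(f_1(\xi_2),f_2(\xi_3),\ldots)$$
defines a self-map of $\varprojlim(Q_n,g_n)$ without fixed points.
\end{lemma}
\begin{proof}
We have $g_n(f_{n+1}(\xi_{n+2}))=f_n(g_{n+1}(\xi_{n+2}))=f_n(\xi_{n+1})$, so $F$ takes values in the inverse limit. It is continuous, and $f_1(\xi_2)\neq g_1(\xi_2)=\xi_1$.
\end{proof}

A \emph{path} in a space $Y$ is a map $\alpha\colon I\to Y$. Paths that differ by an increasing homeomorphism of $I$ are regarded as equal. We write $\alpha^{-1}$ for the reversed path and $\alpha\beta$ for the concatenation, $\alpha$ first. No cancellation is ever performed: $\alpha\alpha^{-1}$ runs along $\alpha$ and back. Composition of maps is always written with $\circ$.

We say that $\alpha$ \emph{follows} $\beta$, and write $\alpha\succ\beta$, if $\alpha=\beta\circ\phi$ for a map $\phi\colon I\to I$ with $\phi(0)=0$ and $\phi(1)=1$. The map $\phi$ need not be monotone. The relation $\succ$ is transitive. It is preserved by concatenation, by reversal, and by applying a map to both paths.

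A path is \emph{padded} if it is constant near $0$ and near $1$. We denote by $\alpha^\circ$ the path $\alpha$ with a constant path attached at each end. Thus $\alpha^\circ\succ\alpha$, and $\alpha\succ\beta$ implies $\alpha^\circ\succ\beta^\circ$. Attaching a constant path to a padded path does not change it. We use this to insert and delete constant factors in concatenations of padded paths.

\section{Relations, paths, and seeds}\label{sec:seeds}

Let $Y$ be a space and $Z\subset Y\times Y$. We think of $Z$ as a multivalued map and let it act on paths.

\begin{definition}
For paths $\alpha,\beta$ in $Y$ we write $\alpha\to\beta$ if there is a path $\beta'\succ\beta$ such that $(\alpha(r),\beta'(r))\in Z$ for all $r\in I$.
\end{definition}

\begin{remark}\label{rem:rules}
The following rules are immediate from the definition.
\begin{enumerate}
\item If $\alpha\to\beta$, then $\alpha^{-1}\to\beta^{-1}$.
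\item If $\alpha_1\to\beta_1$ and $\alpha_2\to\beta_2$, then $\alpha_1\alpha_2\to\beta_1\beta_2$, whenever both concatenations are defined.
\item If $\alpha\to\beta$ and $\beta\succ\beta_1$, then $\alpha\to\beta_1$.
\item If $\alpha\to\beta$, then $\alpha^\circ\to\beta^\circ$.
\end{enumerate}
Note that $\alpha\to\beta$ can hold with $\alpha$ constant and $\beta$ nonconstant.
\end{remark}

\begin{definition}\label{def:seed}
Let $N\geq2$ be even. A \emph{seed of length $N$} for $Z$ consists of padded paths $a_j,b_j$ in $Y$, $j\in\Z$, such that:
\begin{enumerate}
\item[(S1)] $a_j$ and $b_j$ have the same initial point $p_j$ and the same terminal point;
\item[(S2)] $p_{j+2}=p_j$ for all $j$;
\item[(S3)] $a_j\to a_{j+1}$ and $b_j\to b_{j+1}$ for all $j$;
\item[(S4)] $a_j$ and $b_j$ are constant for $j\leq0$;
\item[(S5)] $a_{j+1}=b_j^{-1}$ and $b_{j+1}=a_j^{-1}$ for $j\geq N$.
\end{enumerate}
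\end{definition}

Informally, the loop $a_jb_j^{-1}$ grows out of a point, and from time $N$ on it is rotated by half a turn at each step.

\begin{remark}\label{rem:late}
For $j\geq N$, (S5) gives $a_{j+2}=a_j$ and $b_{j+2}=b_j$, and it shows that $a_j$ and $b_j$ end at $p_{j+1}$.
\end{remark}

\begin{example}\label{ex:plane}
Let $Y=\C$ and $Z=\{(z,w):z\neq w\}$. For $r\in I$ put
$$a_j(r)=b_j(r)=(-1)^j\quad(j\leq0),\qquad a_1(r)=b_1(r)=-1-r,$$
$$a_j(r)=(-1)^je^{i\pi r},\qquad b_j(r)=(-1)^je^{-i\pi r}\quad(j\geq2).$$
Then $a_j(r)\neq a_{j+1}(r)$ and $b_j(r)\neq b_{j+1}(r)$ for all $j$ and $r$, and the other conditions are clear. So the paths $a_j^\circ,b_j^\circ$ form a seed of length $2$.
\end{example}

\section{A triod map and its two factorizations}\label{sec:triod}

Fix an even number $N\geq2$. We define a simple triod $B$ with branch point $v$ by listing its oriented edges, each of which we also regard as a path; see Figure~\ref{fig:trees}.
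\begin{itemize}
\item The edges $u_0$ and $u_1$ run from points $e_0$ and $e_1$, respectively, to $v$.
\item The edges $s_1,\ldots,s_{N+1}$, in this order, form an arc starting at $v$, called the \emph{stem}.
\item The edges $t_0,\ldots,t_{2N-1}$ form two arcs
$$\tau_0=t_0t_2\cdots t_{2N-2},\qquad\tau_1=t_1t_3\cdots t_{2N-1},$$
called the \emph{tails}, starting at $e_0$ and $e_1$, respectively.
\end{itemize}
Put $\gamma=u_0u_1^{-1}$, and let $J$ be the arc traced by $\tau_0^{-1}\gamma\tau_1$. An \emph{edge path} is a concatenation of edges and reversed edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-3,0)--(3,0);
\draw (0,0)--(0,2);
\draw[very thick] (0,0)--(0,0.6);
\foreach \x in {-1.2,0,1.2} \fill (\x,0) circle (0.05);
\node[below] at (-1.2,0) {\small $e_0$};
\node[below] at (1.2,0) {\small $e_1$};
\node[below] at (0,0) {\small $v$};
\node[above] at (-2.1,0) {\small $\tau_0$};
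\node[above] at (2.1,0) {\small $\tau_1$};
\node[above] at (-0.7,0) {\small $u_0$};
\node[above] at (0.7,0) {\small $u_1$};
\node[right] at (0,1.5) {\small $s_1\cdots s_{N+1}$};
\node at (-2.4,1.6) {$B$};
\draw[->] (4.7,0)--(3.6,0);
\node[above] at (4.15,0) {\small $\kappa$};
\begin{scope}[xshift=8.3cm]
\draw (-3,0)--(3,0);
\draw (0,-2)--(0,2);
\draw[very thick] (0,-0.6)--(0,0.6);
\foreach \x in {-1.2,0,1.2} \fill (\x,0) circle (0.05);
\node[below] at (-1.2,0) {\small $e_0$};
\node[below] at (1.2,0) {\small $e_1$};
\node[right] at (0,1.5) {\small stem of $\iota_0(B)$};
\node[right] at (0,-1.5) {\small stem of $\iota_1(B)$};
\node at (-2.4,1.6) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{The triod $B$ and the $4$-od $Q$. The horizontal arc is $J$. The edge $s_1$ and its two copies are drawn in bold.}
\label{fig:trees}
\end{figure}

Let $\Phi\colon B\to B$ run each edge with constant speed along the following edge path:
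\begin{align*}
u_0&\mapsto u_1s_1, & u_1&\mapsto u_0s_1,\\
s_i&\mapsto s_{i+1}\quad(1\leq i\leq N), & s_{N+1}&\mapsto s_{N+1}^{-1},\\
t_k&\mapsto t_{k+1}\quad(0\leq k\leq 2N-2,\ k\neq1), & t_1&\mapsto t_0t_2,\\
t_{2N-1}&\mapsto\tau_0^{-1}\gamma.
\end{align*}
These rules agree at the vertices, so $\Phi$ is a map. It interchanges $e_0$ and $e_1$, and its only fixed point is the midpoint of $s_{N+1}$. Note that
\begin{equation}\label{eq:tails}
\Phi\circ\tau_0=\tau_1,\qquad\Phi\circ\tau_1=\tau_0\tau_0^{-1}\gamma,\qquad\Phi(J)\subset J\cup s_1.
\end{equation}

Let $Q=Q(N)$ be the simple $4$-od obtained by gluing two copies of $B$ along $J$. Let $\iota_0,\iota_1\colon B\to Q$ be the two inclusions, which agree on $J$, and let $\kappa\colon Q\to B$ be the folding map. Subscripts of $e$ and $\iota$ are read modulo $2$. We have two factorizations
$$\Phi=\kappa\circ(\iota_0\circ\Phi)=\kappa\circ(\iota_1\circ\Phi).$$
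On the half $\iota_m(B)$ we use the recomposition $(\iota_{m+1}\circ\Phi)\circ\kappa$. The next definition says that, up to the relation $\succ$, the map $f$ is this recomposition followed by $g$.

\begin{definition}\label{def:adapted}
Maps $f,g\colon Q\to Y$ are \emph{adapted} if $g$ is constant on the edge $t_0$, and
$$f\circ\iota_m\circ\omega\ \succ\ g\circ\iota_{m+1}\circ\Phi\circ\omega$$
for every edge $\omega$ of $B$ and $m\in\{0,1\}$.
\end{definition}

We will show that every adapted pair gives rise to a seed on $Q$. The seed is built from the edge paths
$$\theta_j=\Phi^j\circ t_0,\qquad j\geq0.$$
The path $\theta_j$ starts at $e_j$. For $j\leq2N-1$ it is the initial part of a tail that ends with the edge $t_j$. In particular, $\theta_{2N-2}=\tau_0$ and $\theta_{2N-1}=\tau_1$. By \eqref{eq:tails}, $\theta_{2N}=\tau_0\tau_0^{-1}\gamma$, so $\theta_j$ ends at $e_{j+1}$ for all $j\geq2N$. Hence both endpoints of every $\theta_j$ lie in $J$.

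\begin{lemma}\label{lem:P}
There is an edge path $P$ from $e_0$ to $e_1$ such that
$$\Phi\circ P\succ P^{-1}\qquad\text{and}\qquad\theta_{5N+2}\,\theta_{3N+1}\,\theta_{3N+1}^{-1}\succ P.$$
\end{lemma}
\begin{proof}
Put $\gamma_0=\gamma$, and $\gamma_i=u_0s_1\cdots s_is_i^{-1}\cdots s_1^{-1}u_1^{-1}$ for $1\leq i\leq N+1$. Write $\rho=\gamma_{N+1}$. For $i\leq N$ we have $\Phi\circ\gamma_i=\gamma_{i+1}^{-1}$. The path $\Phi\circ\rho$ is $\rho^{-1}$ with $s_{N+1}^{-1}s_{N+1}$ inserted at the tip of the stem. Since $N$ is even, it follows that
\begin{equation}\label{eq:rho}
\Phi\circ\rho\succ\rho^{-1},\qquad\Phi^{N+2}\circ\gamma\succ\rho.
\end{equation}
Let $W_0=\Phi^{N+2}\circ\tau_0=\theta_{3N}$ and $W_1=\Phi^{N+2}\circ\tau_1=\theta_{3N+1}$. These paths start at $e_0$ and $e_1$, respectively. By \eqref{eq:tails} and \eqref{eq:rho},
\begin{equation}\label{eq:W}
\Phi\circ W_0=W_1,\qquad\Phi\circ W_1\succ W_0W_0^{-1}\rho.
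\end{equation}

Call a concatenation of the paths $\tau_0,\gamma,\tau_1$ and their reverses a \emph{word}. Define maps $h\colon J\to B$ and $\psi\colon J\to J$ by
\begin{align*}
h\circ\tau_0&=W_0, & h\circ\gamma&=\rho, & h\circ\tau_1&=W_1,\\
\psi\circ\tau_0&=\tau_1, & \psi\circ\gamma&=\gamma^{-1}, & \psi\circ\tau_1&=\tau_0\tau_0^{-1}\gamma.
\end{align*}
Then $\psi$ takes words to words. By \eqref{eq:rho} and \eqref{eq:W},
\begin{equation}\label{eq:h}
\Phi\circ h\circ\omega\succ h\circ\psi\circ\omega\qquad\text{for every word }\omega.
\end{equation}

Put $\omega_0=\tau_0\tau_0^{-1}\gamma\tau_1\tau_1^{-1}$ and $P=h\circ\omega_0$. Call a word \emph{full} if it begins with $\tau_0$ and ends with $\tau_1^{-1}$. Every full word follows $\omega_0$. Indeed, it has the form $\tau_0\omega'\tau_1^{-1}$, where $\omega'$ runs in the arc $J$ from one end to the other, and therefore $\omega'\succ\tau_0^{-1}\gamma\tau_1$.

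The word $\psi\circ\omega_0$ begins with $\tau_1$ and ends with $\tau_0^{-1}$, so its reverse is full. By \eqref{eq:h}, $\Phi\circ P\succ P^{-1}$.

Finally, $\psi^2\circ\tau_0=\tau_0\tau_0^{-1}\gamma$ begins with $\tau_0$ and ends at $e_1$, and $\psi^2$ fixes $e_1$. So $\omega_1=\psi^{2N+2}\circ\tau_0$ also begins with $\tau_0$ and ends at $e_1$. By \eqref{eq:h},
$$\theta_{5N+2}=\Phi^{2N+2}\circ h\circ\tau_0\succ h\circ\omega_1.$$
Hence $\theta_{5N+2}W_1W_1^{-1}\succ h\circ(\omega_1\tau_1\tau_1^{-1})\succ P$, because $\omega_1\tau_1\tau_1^{-1}$ is full.
\end{proof}

\begin{proposition}\label{prop:newseed}
If $f,g\colon Q\to Y$ are adapted, then the relation
$$Z(f,g)=\{(x,y)\in Q\times Q: f(x)=g(y)\}$$
has a seed of length $5N+4$.
\end{proposition}
\begin{proof}
In this proof $\to$ refers to $Z(f,g)$. For paths $\alpha,\beta$ in $B$ write $\alpha\Rightarrow\beta$ if $\iota_m\circ\alpha\to\iota_{m+1}\circ\beta$ for both values of $m$. The relation $\Rightarrow$ obeys the rules of Remark~\ref{rem:rules}. By Definition~\ref{def:adapted},
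\begin{equation}\label{eq:edge}
\omega\Rightarrow\Phi\circ\omega\qquad\text{for every edge path }\omega.
\end{equation}
Comparing initial points for $\omega=u_0,u_1$ gives $f(e_0)=g(e_1)$ and $f(e_1)=g(e_0)$.

For $j<0$ let $\theta_j$ be the constant path at $e_j$. Then $\theta_j\Rightarrow\theta_{j+1}$ for all $j\in\Z$. For $j\geq0$ this is \eqref{eq:edge}, and for $j<-1$ it follows from the two equalities just noted. For $j=-1$ it holds because $g$ takes the constant value $g(e_0)=f(e_1)$ on $\theta_0=t_0$.

Let $K=5N+2$, and let $P$ be as in Lemma~\ref{lem:P}. Define padded paths in $B$ by
$$\pi_j=\begin{cases}
\theta_j^\circ, & j\leq2N,\\
\theta_j^\circ\,\theta_{j-2N-1}^\circ\,(\theta_{j-2N-1}^\circ)^{-1}, & 2N\leq j<K,\\
P^\circ, & j\geq K,\ j\text{ even},\\
(P^\circ)^{-1}, & j\geq K,\ j\text{ odd}.
\end{cases}$$
The second line makes sense because $\theta_j$ ends at $e_{j+1}$, where $\theta_{j-2N-1}$ starts. It agrees with the first line at $j=2N$ because $\theta_{-1}$ is constant.

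We claim that $\pi_j\Rightarrow\pi_{j+1}$ for all $j$. For $j<K-1$ this follows from $\theta_i\Rightarrow\theta_{i+1}$. In the same way,
$$\pi_{K-1}\Rightarrow\theta_K^\circ\,\theta_{3N+1}^\circ\,(\theta_{3N+1}^\circ)^{-1}.$$
The path on the right is padded and follows $P$ by Lemma~\ref{lem:P}, so it follows $P^\circ=\pi_K$. For $j\geq K$ the claim follows from $P\Rightarrow\Phi\circ P\succ P^{-1}$.

Now put
$$a'_j=\iota_j\circ\pi_{j-2},\qquad b'_j=\iota_{j+1}\circ\pi_{j-2}.$$
The path $\pi_j$ starts at $e_j$ and ends in $J$, where $\iota_0$ and $\iota_1$ agree. This gives (S1) and (S2). The claim gives (S3), and (S4) holds since $\pi_j$ is constant for $j<0$. For $j\geq K+2$ we have $\pi_{j-1}=\pi_{j-2}^{-1}$, and therefore $a'_{j+1}=(b'_j)^{-1}$ and $b'_{j+1}=(a'_j)^{-1}$. This is (S5) with length $K+2=5N+4$.
\end{proof}

\section{Construction of the continuum}\label{sec:construction}

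We now go in the other direction and build an adapted pair from a seed.

\begin{proposition}\label{prop:pair}
Assume that $Z\subset Y\times Y$ has a seed of length $N$. Then there are adapted maps $f,g\colon Q(N)\to Y$ such that $(g(x),f(x))\in Z$ for every $x\in Q(N)$.
\end{proposition}
\begin{proof}
Let $a_j,b_j,p_j$ be as in Definition~\ref{def:seed}. Put $c_j=a_jb_j^{-1}$. This is a loop at $p_j$, it is constant for $j\leq0$, and $c_j\to c_{j+1}$. In Steps 1--3 we define the paths in $Y$ along which $g$ will map the edges of $Q$. All of them are padded. We use Remarks~\ref{rem:rules} and~\ref{rem:late} throughout.

{\bf Step 1: the edges $u_0,u_1$.} Let
$$\nu_0=c_0c_2\cdots c_{N-2}\,a_N,\qquad\nu_1=c_1c_3\cdots c_{N-1},\qquad\sigma=a_{N+1}=b_N^{-1}.$$
The path $\nu_i$ runs from $p_i$ to $p_1$. We claim that
\begin{equation}\label{eq:nu}
\nu_0\to\nu_1\sigma,\qquad\nu_1\to\nu_0\sigma.
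\end{equation}
The first relation is obtained by raising every index by one. For the second, $c_{-1}$ is constant and $c_N=a_N\sigma$, so
$$\nu_1=c_{-1}c_1\cdots c_{N-1}\to c_0c_2\cdots c_{N-2}c_N=\nu_0\sigma.$$

{\bf Step 2: the stems.} For $1\leq i\leq N+2$ let
$$x_i=a_{N+i}\,a_{i-1}\,a_{i-1}^{-1},\qquad y_i=a_{N+i}\,b_{i-1}\,a_{i-1}^{-1}.$$
Both paths run from $p_i$ to $p_{i+1}$. Since $a_0$ and $b_0$ are constant, $x_1=y_1=\sigma$. Moreover,
\begin{equation}\label{eq:xy}
x_i\to x_{i+1},\qquad y_i\to y_{i+1}\qquad(1\leq i\leq N+1).
\end{equation}
Write $a=a_N$ and $b=b_N$. By (S5),
$$x_{N+1}=b^{-1}aa^{-1},\quad y_{N+1}=b^{-1}ba^{-1},\quad x_{N+2}=ab^{-1}b,\quad y_{N+2}=aa^{-1}b.$$
Therefore
\begin{equation}\label{eq:fold}
x_{N+2}=y_{N+1}^{-1},\qquad y_{N+2}=x_{N+1}^{-1}.
\end{equation}

{\bf Step 3: the tails.} We first grow the path $\nu_0\nu_1^{-1}$ out of a constant path. For $0\leq k\leq N$ let $\Gamma_k=a_k$. For $N\leq k\leq2N$ let
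$$\Gamma_k=(c_{k-2N}c_{k-2N+2}\cdots c_{k-N-2})\;a_k\;(c_{k-2N+1}c_{k-2N+3}\cdots c_{k-N-1})^{-1}.$$
The loops on the left are based at $p_k$ and those on the right at $p_{k+1}$, so the concatenation is defined. For $k=N$ all these loops are constant, so the two definitions agree. Each $\Gamma_k$ starts at $p_k$, the path $\Gamma_0$ is constant, and
$$\Gamma_k\to\Gamma_{k+1}\quad(0\leq k<2N),\qquad\Gamma_{2N}=\nu_0\nu_1^{-1}.$$

Next we arrange the paths $\Gamma_k$ along two arcs. Let $A_{-2}$ and $A_{-1}$ be the constant paths at $p_0$ and $p_1$. For $0\leq k\leq2N$ define recursively
$$D_k=A_{k-2}^{-1}\Gamma_k,\qquad A_k=A_{k-2}D_k.$$
Then $A_k$ starts at $p_k$, and $D_0$ and $A_0$ are constant. We have $A_{-2}\to A_{-1}\to A_0$. If $0\leq k<2N$ and $A_{k-2}\to A_{k-1}$, then $D_k\to D_{k+1}$ and hence $A_k\to A_{k+1}$. By induction,
\begin{equation}\label{eq:D}
D_k\to D_{k+1}\quad(0\leq k<2N).
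\end{equation}
Note also that
\begin{equation}\label{eq:Dlast}
D_2=D_0D_2,\qquad D_{2N}=(D_0D_2\cdots D_{2N-2})^{-1}\nu_0\nu_1^{-1}.
\end{equation}

{\bf Step 4: the map $g$.} Define $g\colon Q\to Y$ on the edges by
$$g\circ u_i=\nu_i,\qquad g\circ t_k=D_k,\qquad g\circ\iota_m\circ s_i=\begin{cases}x_i,& m\equiv i\pmod 2,\\ y_i,& m\not\equiv i\pmod 2,\end{cases}$$
using the same parametrization of $x_1=y_1$ on both copies of $s_1$. The values match at the vertices: $g(e_0)=p_0$, $g(e_1)=g(v)=p_1$, both copies of $s_i$ are mapped to paths from $p_i$ to $p_{i+1}$, and $D_{k+2}$ starts where $D_k$ ends. So $g$ is a map, and it is constant on $t_0$. The maps $g\circ\iota_0$ and $g\circ\iota_1$ agree on $J\cup s_1$ and at all vertices of $B$.

For every edge $\omega$ of $B$ and $m\in\{0,1\}$ we have
\begin{equation}\label{eq:key}
g\circ\iota_m\circ\omega\ \to\ g\circ\iota_{m+1}\circ\Phi\circ\omega.
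\end{equation}
For $u_0$ and $u_1$ this is \eqref{eq:nu}. For $s_1,\ldots,s_N$ it is \eqref{eq:xy}, and for $s_{N+1}$ it is \eqref{eq:xy} together with \eqref{eq:fold}. For the edges $t_k$ it is \eqref{eq:D}, together with \eqref{eq:Dlast} when $k=1$ or $k=2N-1$.

{\bf Step 5: the map $f$.} By \eqref{eq:key}, for each edge $\iota_m\circ\omega$ of $Q$ there is a path
$$\beta\succ g\circ\iota_{m+1}\circ\Phi\circ\omega\quad\text{with}\quad\big(g(\iota_m(\omega(r))),\beta(r)\big)\in Z\ \text{ for all } r\in I.$$
Put $f(\iota_m(\omega(r)))=\beta(r)$. If $\omega$ lies in $J$, then $\Phi\circ\omega$ lies in $J\cup s_1$ by \eqref{eq:tails}. The requirement on $\beta$ is then the same for both values of $m$, and we make a single choice.

Let $w$ be a vertex of $B$. Every edge at $\iota_m(w)$ assigns to that point the value $g(\iota_0(\Phi(w)))=g(\iota_1(\Phi(w)))$, since $\Phi(w)$ is a vertex. So $f$ is well defined and continuous. By construction, $f$ and $g$ are adapted and $(g(x),f(x))\in Z$ for all $x$.
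\end{proof}

\begin{theorem}\label{thm:main}
There are simple $4$-ods $Q_n$ and maps $f_n,g_n\colon Q_{n+1}\to Q_n$, $n\in\N$, such that $f_n\circ g_{n+1}=g_n\circ f_{n+1}$ and $f_n(x)\neq g_n(x)$ for all $n$ and all $x\in Q_{n+1}$. Consequently, the continuum $X=\varprojlim(Q_n,g_n)$ admits a map without fixed points.
\end{theorem}
\begin{proof}
Start with $Q_0=\C$ and the relation $Z_0$ of Example~\ref{ex:plane}. Suppose that $Z_n\subset Q_n\times Q_n$ misses the diagonal and has a seed. Proposition~\ref{prop:pair} gives a simple $4$-od $Q_{n+1}$ and adapted maps $f_n,g_n\colon Q_{n+1}\to Q_n$ with
\begin{equation}\label{eq:inZ}
(g_n(x),f_n(x))\in Z_n\qquad\text{for all }x\in Q_{n+1}.
\end{equation}
In particular, $f_n(x)\neq g_n(x)$ for all $x$. So $Z_{n+1}=Z(f_n,g_n)$ misses the diagonal. It has a seed by Proposition~\ref{prop:newseed}, and the induction continues.

For $x\in Q_{n+2}$, \eqref{eq:inZ} says that $(g_{n+1}(x),f_{n+1}(x))\in Z(f_n,g_n)$. This means $f_n(g_{n+1}(x))=g_n(f_{n+1}(x))$. Discard $Q_0$ and apply Lemma~\ref{lem:diagram}.
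\end{proof}

\section{Trees with at least four endpoints}\label{sec:general}

It remains to pass from the $4$-od to other trees, and from maps to homeomorphisms. The following lemma also makes it unnecessary to check that the bonding maps are onto.

\begin{lemma}\label{lem:Tlike}
Let $M$ be a nondegenerate continuum which admits an $\eps$-map into a simple $4$-od for every $\eps>0$. Then $M$ is $T$-like for every tree $T$ with at least four endpoints.
\end{lemma}
\begin{proof}
For small $\eps$, the image $S$ of such an $\eps$-map is an arc, a simple triod, or a simple $4$-od. By the observation on compositions in Section~\ref{sec:prelim}, it suffices to prove two things for every $\delta>0$: that $S$ has a $\delta$-map onto a nondegenerate subtree of $T$, and that every nondegenerate subtree of $T$ has a $\delta$-map onto $T$.

An arc and a simple triod embed in $T$, so let $S$ be a simple $4$-od. The subtree of $T$ spanned by four endpoints is either a simple $4$-od, in which case $S$ embeds, or has the shape of the letter H. In the latter case, identify short initial segments of two legs of $S$ with each other, and do the same with the other two legs. The quotient has the shape of H, and the quotient map is a $\delta$-map if the segments are short enough.

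Now let $H$ be a nondegenerate subtree of $T$. The closure of $T\setminus H$ is a finite disjoint union of trees $T_z$, where $T_z$ meets $H$ in the single point $z$. Choose pairwise disjoint arcs $I_z\subset H$ of diameter less than $\delta$, with $z$ an endpoint of $I_z$. Map the half of $I_z$ next to $z$ along a loop at $z$ whose image is $T_z$. Stretch the other half over $I_z$, and use the identity on the rest of $H$. This maps $H$ onto $T$, and each nondegenerate fiber lies in one of the arcs $I_z$.
\end{proof}

To obtain a homeomorphism we use the argument of Fugate and Mohler \cite{FM}.

\begin{corollary}\label{cor:main}
There is a continuum which is $T$-like for every tree $T$ with at least four endpoints and which admits a homeomorphism without fixed points.
\end{corollary}
\begin{proof}
Let $F\colon X\to X$ be the map of Theorem~\ref{thm:main}, and let $\widehat X=\varprojlim(X,F)$. The shift
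$$(\xi_1,\xi_2,\ldots)\mapsto(F(\xi_1),\xi_1,\xi_2,\ldots)$$
is a homeomorphism of the continuum $\widehat X$. It has no fixed points because $F$ has none. In particular, $\widehat X$ is nondegenerate.

Given $\eps>0$, some coordinate projection $\widehat X\to X$ is an $\eps$-map. Its composition with the projection $X\to Q_n$ is still an $\eps$-map when $n$ is large. Lemma~\ref{lem:Tlike} completes the proof.
\end{proof}

\begin{remark}
A nondegenerate tree with fewer than four endpoints is an arc or a simple triod. So Corollary~\ref{cor:main} and Hamilton's theorem answer the Problem for every tree except the simple triod. Our construction uses all four legs of $Q$, two for the stems and two for the arc $J$, and it does not decide that case.
\end{remark}

\end{document}
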